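\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp thresholds for split Bregman iterations]{Sharp convergence thresholds for split Bregman iterations in TV and TV--$\mathrm L^p$ regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In practice the inner problem of the split Bregman method is replaced by one pass of alternating minimisation. We determine, apart from the endpoints, the penalty parameters $\lambda$ for which the two standard schemes of this kind converge for all convex regularisers. The original algorithm of Goldstein and Osher, with one Gauss--Seidel sweep per step, converges on $d$-dimensional grids if $d\lambda<\Lambda_*\approx7.28$. This includes their recommended choice $\lambda=2$ for $d\le3$. The three-block scheme used for infimal convolution models, which is the direct extension of ADMM with a $\sigma$-strongly convex first block, converges if $\lambda\|K\|^2<4\sigma$. Both constants are optimal. Large penalties also cause failure for the imaging models themselves. For TV--$\mathrm L^p$ denoising the three-block scheme can cycle, for every $p\in(1,\infty)$. For anisotropic TV denoising the Goldstein--Osher algorithm, started in the usual way, fails to converge for a set of images of positive measure.

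\smallskip\noindent
\textbf{Keywords}: Split Bregman, ADMM, Gauss--Seidel, Total variation, Infimal convolution, Zames--Falb multipliers
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two iterations for variational denoising. Let $\Omega\subset\mathbb Z^d$ be a rectangular grid and $\nabla$ the forward difference gradient, which maps images to fields on the edges of $\Omega$. For an edge field $z$, let $z_j$ collect its values on the edges leaving the pixel $j$ in the positive directions, and put $\|z\|_p=(\sum_j|z_j|^p)^{1/p}$. We write $\|\cdot\|$ for the Euclidean norm.

The first iteration is meant for the TV--$\mathrm L^p$ infimal convolution model of Burger, Papafitsoros, Papoutsellis and Sch\"onlieb \cite{BPPS},
\begin{equation}\label{P}\tag{$\mathcal P$}
\min_{u,w}\ \tfrac12\|u-f\|^2+\alpha\|\nabla u-w\|_1+\beta\|w\|_p,\qquad 1<p<\infty .
\end{equation}
This problem has the form $\min\{F(u)+G(z)+H(w):Ku=z+w\}$. Up to the sign convention for $b$, it is solved in \cite[Section 6.1]{BPPS} by the \emph{three-block iteration}
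\begin{equation}\label{TB}\tag{TB}
\begin{aligned}
u^{k+1}&=\argmin_u\ F(u)+\tfrac\lambda2\|Ku-z^k-w^k+b^k\|^2,\\
z^{k+1}&=\argmin_z\ G(z)+\tfrac\lambda2\|Ku^{k+1}-z-w^k+b^k\|^2,\\
w^{k+1}&=\argmin_w\ H(w)+\tfrac\lambda2\|Ku^{k+1}-z^{k+1}-w+b^k\|^2,\\
b^{k+1}&=b^k+Ku^{k+1}-z^{k+1}-w^{k+1}.
\end{aligned}
\end{equation}
The second is the \emph{one-sweep iteration} of Goldstein and Osher \cite{GO} for minimising $\frac12\|u-f\|^2+J(\nabla u)$:
\begin{equation}\label{GS}\tag{GS}
\begin{aligned}
u^{k+1}&=\text{one Gauss--Seidel sweep from $u^k$ for }(I+\lambda\nabla^T\nabla)u=f+\lambda\nabla^T(z^k-b^k),\\
z^{k+1}&=\argmin_z\ J(z)+\tfrac\lambda2\|\nabla u^{k+1}-z+b^k\|^2,\\
b^{k+1}&=b^k+\nabla u^{k+1}-z^{k+1}.
\end{aligned}
\end{equation}
Our $\lambda$ is the ratio $\lambda/\mu$ of \cite{GO}. Throughout, $F,G,H,J$ are proper, convex and lower semicontinuous, and $F$ is $\sigma$-strongly convex. We assume that the iteration has a fixed point, that is, that the Lagrangian has a saddle point. This is automatic when $G,H,J$ are finite-valued.

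\subsection{Context}
With exact subproblems and two blocks, split Bregman is the alternating direction method of multipliers (ADMM) \cite{Setzer}. It then converges for every $\lambda>0$, and summable errors may be allowed \cite{EB}. Neither \eqref{TB} nor \eqref{GS} is covered by this theory.

The single sweep was already advocated in \cite{GO}, together with the choice $\lambda=2$, on the strength of experiments. Bredies and Sun \cite{BS1,BS2} proved convergence for all $\lambda$ when the sweep is replaced by a \emph{symmetric} Gauss--Seidel step. Symmetry is essential to their argument, since the error of the inner solver must define a proximal metric. To our knowledge, convergence of \eqref{GS} itself was neither proved for $\lambda=2$ nor disproved for any $\lambda$.

The convergence of \eqref{TB} for \eqref{P} is observed numerically in \cite{BPPS} and is explicitly left unproved there. Chen, He, Ye and Yuan \cite{CHYY} showed by a linear example that three-block ADMM can diverge. For small penalties convergence is known when all blocks are strongly convex \cite{HY}, when the second one is \cite{LST}, and when the third one is \cite{CHY}. Davis and Yin \cite{DY} treat a strongly convex first block, but they change the first step of the method. Lin, Ma and Zhang \cite{LMZ} allow every penalty when the last block is a squared Euclidean norm. This covers the Huber variant of \eqref{P}, but not \eqref{P}. We know of no optimal penalty bound for the unmodified method under a strong convexity assumption on one block.

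\subsection{Our contribution}
We find the exact thresholds for both iterations. Put
\begin{equation}\label{astar}
a_*=\max_{0\le y\le1}\frac1{1+y}\left(\sqrt{\frac{y(1+2y)}{4-y}}-y\right),\qquad \Lambda_*=\frac1{2a_*}\approx7.28 .
\end{equation}
\begin{itemize}
\item The iteration \eqref{TB} converges if $\lambda\|K\|^2<4\sigma$. The constant $4$ cannot be increased, even for $K=\nabla$ and $F=\frac12\|u-f\|^2$ (Theorem \ref{thmTB}). In particular the algorithm of \cite{BPPS} converges for $\lambda\le1/d$.
\item The iteration \eqref{GS} converges for every $J$ and every ordering of the pixels if $d\lambda<\Lambda_*$. For $d\ge2$ and any $\lambda>\Lambda_*/d$ it can diverge (Theorem \ref{thmGS}). The threshold is about $3.64$ for images and $2.43$ for volumes, so the choice $\lambda=2$ is safe in both cases.
\item Some restriction on $\lambda$ is needed for the imaging models too. For \eqref{P} and all large $\lambda$, the iteration \eqref{TB} has periodic orbits for suitable $2\times4$ images (Theorem \ref{thmcycle}). For anisotropic TV and almost all large $\lambda$, the iteration \eqref{GS} with the usual initialisation fails for almost every image in an open set (Theorem \ref{thmTV}).
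\end{itemize}

The convergence proofs work in the frequency domain with the multipliers of Zames and Falb \cite{ZF}. Their use for optimisation methods goes back to Lessard, Recht and Packard \cite{LRP}; see \cite{NLRPJ} for a related analysis of two-block ADMM. Our task is to find multipliers which lose nothing, and the matching unstable modes. All computations can be checked by hand.

\subsection{Organisation of the paper}
Section \ref{sec:crit} reduces convergence to an inequality on the unit circle. Sections \ref{sec:TB} and \ref{sec:GS} verify this inequality for the two iterations and show that the resulting thresholds are sharp. Section \ref{sec:models} contains the examples for TV--$\mathrm L^p$ and TV, and Section \ref{sec:concl} concludes. An elementary inequality is proved in the appendix.

\section{A frequency criterion}\label{sec:crit}

\subsection{Error equations}
Fix a fixed point and subtract it from the iterates. After subtracting affine functions as well, we may assume that the fixed point is $0$, that $f=0$, and that $F,G,H,J$ are nonnegative and vanish at $0$. Put $\epsilon=1/\lambda$ and $(Sx)^k=x^k-x^{k-1}$. For $k\ge1$ the iterates of \eqref{TB} satisfy
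\begin{equation}\label{eTB}
Sb=Ku-z-w,\qquad \gamma=b+Sw,\qquad \xi=b+S(z+w),
\end{equation}
together with $-K^T\xi\in\epsilon\,\partial F(u)$, $\gamma\in\epsilon\,\partial G(z)$ and $b\in\epsilon\,\partial H(w)$.

For \eqref{GS}, let $(Nu)_j$ be the sum of $u$ over those neighbours of $j$ which the sweep visits after $j$. Then
\begin{equation}\label{eGS}
Sb=\nabla u-z,\qquad \xi=b+Sz,\qquad \epsilon u+NSu+\nabla^T\xi=0,
\end{equation}
together with $b\in\epsilon\,\partial J(z)$.

We arrange the inclusions as $o_i\in\partial\Phi_i(v_i)$, with convex functions $\Phi_i\ge0=\Phi_i(0)$:
\[
\begin{array}{llll}
\eqref{TB}:& v=(u,\gamma,w),& o=(-K^T\xi-\epsilon\sigma u,\ z,\ b),&\Phi=\big(\epsilon(F-\frac\sigma2\|\cdot\|^2),\ (\epsilon G)^*,\ \epsilon H\big),\\[2pt]
\eqref{GS}:& v=b,& o=z,&\Phi=(\epsilon J)^*.
\end{array}
\]
Set $v^k=0$ for $k\le0$. In both cases the linear equations give
\begin{equation}\label{filter}
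(o,u)=\mathcal A*v+r,
\end{equation}
where $\mathcal A$ is a causal, exponentially decaying kernel and $r$ depends only on the starting point. For \eqref{eTB} this is immediate, and $\mathcal A$ and $r$ have finite support. For \eqref{eGS}, eliminating $z$ gives
\[
\epsilon u+(N+\nabla^T\nabla)Su=-\nabla^T(b-S^2b)\qquad(k\ge2).
\]
The matrix $N+\nabla^T\nabla$ is triangular, with the degrees $\deg j$ of the pixels on its diagonal. So this recursion for $u$ has the eigenvalues $\deg j/(\epsilon+\deg j)<1$, and $\mathcal A$ and $r$ decay exponentially.

A \emph{mode} at $\zeta\in\mathbb C\setminus\{0\}$ is a complex solution of \eqref{eTB} or \eqref{eGS} with $S$ replaced by the number $s=1-\zeta^{-1}$. Note that $|\zeta|>1$ if and only if $|1-s|<1$. On the unit circle we write $y=|s|^2\in[0,4]$ and use
\begin{equation}\label{ids}
\bar s=1-\zeta,\qquad s+\bar s=y,\qquad s^2=y(s-1),\qquad \bar s/s=\bar s-1,\qquad |1-s^2|^2=1+2y .
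\end{equation}
For complex vectors, $\ip{x}{x'}=\sum\bar x_jx'_j$ and $x\cdot x'=\sum x_jx'_j$.

\subsection{The criterion}
A \emph{multiplier} is a finite sum $\kappa(\zeta)=m_0+\sum_{j\ne0}m_j(1-\zeta^j)$ with $m_0>0$ and $m_j\ge0$. On the unit circle the conjugate of a multiplier is a multiplier. Hence the order of the two arguments in each inner product below is immaterial.

\begin{prop}\label{crit}
Suppose that there are multipliers $\kappa_i$ and $c>0$ such that every mode with $|\zeta|=1$, $\zeta\ne\pm1$, satisfies
\begin{equation}\label{FDI}
\sum_i\Rea\big(\kappa_i\ip{v_i}{o_i}\big)\le-c\|u\|^2 .
\end{equation}
Then the iteration converges to a fixed point from every starting point.
\end{prop}

\begin{proof}
\emph{Step 1: an a priori estimate.} For $\ell^2$ sequences on $\mathbb Z$, with transforms $\hat v=\sum_k v^k\zeta^{-k}$, let $\mathcal B(v,o)$ be the mean of $\sum_i\Rea(\kappa_i\ip{\hat v_i}{\hat o_i})$ over the unit circle. It is a linear combination of the sums $\sum_k\ip{v_i^{k+j}}{o_i^k}$ with $|j|\le j_0$, for some $j_0$. If $o_i^k\in\partial\Phi_i(v_i^k)$ for all $k$, then
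\[
\sum_k\ip{v_i^k-v_i^{k+j}}{o_i^k}\ge\sum_k\big(\Phi_i(v_i^k)-\Phi_i(v_i^{k+j})\big)=0 .
\]
Hence, for some $m>0$,
\begin{equation}\label{ZFineq}
\mathcal B(v,o)\ge m\sum_k\ip{v^k}{o^k}\ge0 .
\end{equation}

Assume for now that each $\Phi_i$ is strongly convex with bounded domain, so that $v$ is bounded. Let $v_T,o_T$ be the truncations of $v,o$ to $1\le k\le T$, and let $(\tilde o,\tilde u)=\mathcal A*v_T$. By \eqref{FDI} and Parseval's identity, $\mathcal B(v_T,\tilde o)\le-c\|\tilde u\|^2_{\ell^2}$. By causality, $o_T-\tilde o$ vanishes for $k\le0$ and is the $o$-part of $r$ for $1\le k\le T$. For $k>T$ it is bounded independently of $T$, and only $j_0$ of these terms enter $\mathcal B(v_T,o_T-\tilde o)$. Thus $\mathcal B(v_T,o_T)$ is bounded above independently of $T$.

Since $0\in\partial\Phi_i(0)$, inequality \eqref{ZFineq} applies to $(v_T,o_T)$, and strong convexity gives $v\in\ell^2$. We may now repeat the argument without truncation. This yields
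\begin{equation}\label{apriori}
\|u\|_{\ell^2}^2\le C\sum_k\|r^k\|\Big(\|r^k\|+\sum_{|j|\le j_0}\|v^{k+j}\|\Big),
\end{equation}
with $C$ independent of the $\Phi_i$.

\emph{Step 2: $u\in\ell^2$ in general.} Add to each $\Phi_i$ the function $\frac\eta2\|\cdot\|^2$ and the indicator function of the ball of radius $1/\eta$. Run the corresponding iteration from the same starting point. As $\eta\to0$ the solution maps of the subproblems converge locally uniformly, so each iterate converges to the original one.

For \eqref{TB} the right-hand side of \eqref{apriori} involves a fixed finite number of iterates, so it stays bounded. For \eqref{GS} we have $b^{k+1}=\operatorname{prox}_\Phi(b^k+\nabla u^{k+1})$, whence $\|b^k\|\le\|b^0\|+C\sqrt k\,\|u\|_{\ell^2}$. Then \eqref{apriori} gives $\|u\|_{\ell^2}^2\le C(1+\|u\|_{\ell^2})$, uniformly in $\eta$. In both cases Fatou's lemma shows that $u\in\ell^2$ for the original iteration.

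\emph{Step 3: the other variables.} For \eqref{GS} put $w=0$, $\gamma=b$ and $K=\nabla$. In both cases
\[
\ip z\gamma+\ip wb-\ip{Ku}\xi=-\ip b{Sb}-\ip w{Sw}-\ip{Sb}{Sw}-\ip{Ku}{Sz}.
\]
The first two terms on the left are nonnegative. The term $\ip{Ku}{\xi}$ is at most $0$ for \eqref{TB}, and at most the summable sequence $|\ip u{NSu}|$ for \eqref{GS}. For $k\ge2$ we have $\ip{Sb}{Sw}\ge0$ by monotonicity, and $Sz=SKu-Sw-S^2b$. By Young's inequality, $V_k=\|b^k\|^2+\|w^k\|^2+\frac14\|Sb^k\|^2$ therefore satisfies
\[
V_k+\tfrac12\|Sb^k\|^2+\tfrac12\|Sw^k\|^2\le V_{k-1}+\varepsilon_k,\qquad\sum_k\varepsilon_k<\infty .
\]
So $V_k$ converges, the iterates are bounded, and their increments tend to zero. Every cluster point is then a fixed point. Centring the argument at such a point, we get $V_k\to0$.
\end{proof}

\subsection{Growing modes}
For the converse statements we realise modes with $|\zeta|>1$ by quadratic functions.

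\begin{lem}\label{real}
Let $x,x'\in\mathbb C^n$. If $\ip x{x'}$ is real and larger than $|x\cdot x'|$, then $x'=Rx$ for a real symmetric positive semidefinite matrix $R$.
\end{lem}
\begin{proof}
Let $X=(\Rea x,\Ima x)$ and $Y=(\Rea x',\Ima x')$. The $2\times2$ matrix $X^TY$ is symmetric, with eigenvalues $\frac12(\ip x{x'}\pm|x\cdot x'|)>0$. Take $R=Y(X^TY)^{-1}Y^T$.
\end{proof}

If the inclusions become linear relations satisfied by a mode, then the real part of $\zeta^k$ times that mode is an orbit. Its $u$-component is unbounded when $u\ne0$, $|\zeta|>1$ and $\zeta\notin\re$.

\section{The three-block iteration}\label{sec:TB}

\begin{thrm}\label{thmTB}
{\rm(i)} If $\lambda\|K\|^2<4\sigma$, then \eqref{TB} converges to a fixed point from every starting point.

{\rm(ii)} Let $d\ge2$, $K=\nabla$, $F=\frac12\|u\|^2$ and $\lambda>1/d$. On every sufficiently large cubic grid there are convex quadratic forms $G,H$ for which \eqref{TB} has an orbit with $u^k$ unbounded.
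\end{thrm}

On every grid $\|\nabla\|^2<4d$, and $\|\nabla\|^2\to4d$ on growing cubes. So the two parts are complementary. Constraints $Ku=A_2z+A_3w$ with injective $A_2,A_3$ are included in (i), since these matrices can be absorbed into $G$ and $H$.

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thmTB}(i)]
By \eqref{ids}, the functions
\[
\kappa_1=1+\tfrac12\bar s,\qquad\kappa_2=\kappa_1+\tfrac34y,\qquad\kappa_3=\kappa_1+\tfrac74y
\]
are multipliers. For a mode put $x=Ku$. Then $z=x-w-sb$, $\gamma=b+sw$ and $\xi=(1-s^2)b+sx$. Consider
\[
\mathcal Q=\Rea\Big[-\kappa_1\big(\ip x\xi+\tfrac14\|x\|^2\big)+\kappa_2\ip z\gamma+\kappa_3\ip wb\Big].
\]
Put $\omega=sw$ and $\chi=s^2b$. Expanding with \eqref{ids}, we find
\begin{align*}
-\mathcal Q={}&\big(1+\tfrac38y\big)\|\omega\|^2+\tfrac58\|\chi\|^2+\big(\tfrac14+\tfrac{17}{16}y\big)\|x\|^2\\
&-\Rea\Big[\big(1+\tfrac12\bar s+\tfrac34y\big)\ip x\omega-\big(\tfrac12+\tfrac34s\big)\ip\chi\omega+\big(\tfrac14+\tfrac54\bar s\big)\ip x\chi\Big].
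\end{align*}
With $\nu=\omega-\frac12x$, completing squares gives
\[
-\mathcal Q=\tfrac{21}{32}\big\|sx-\tfrac23\chi-\tfrac2{21}(4+3s)\nu\big\|^2+\tfrac13\big\|\chi+\tfrac14(1+3s)\nu\big\|^2+\tfrac{99}{112}\|\nu\|^2\ge0 .
\]
The left-hand side of \eqref{FDI} equals $\mathcal Q-(\epsilon\sigma\|u\|^2-\frac14\|Ku\|^2)\Rea\kappa_1$, and $\Rea\kappa_1\ge1$. So \eqref{FDI} holds with $c=\epsilon\sigma-\frac14\|K\|^2>0$.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thmTB}(ii)]
On a cube of side $n$ the eigenvalues of $\nabla^T\nabla$ are $\sum_i4\sin^2(\pi k_i/2n)$, with $0\le k_i<n$. For large $n$ the matrix $\lambda\nabla\nabla^T$ therefore has a multiple eigenvalue $\mu>4$. Its kernel also has dimension at least two. Choose complex unit vectors $c_1$ and $c_0$ in these two eigenspaces with $c_1\cdot c_1=c_0\cdot c_0=0$.

For small $\delta,r>0$ and for $t$ near $1$, put
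\[
s=\ii r+\big(\tfrac12+\delta\big)r^2,\qquad\omega=\frac{\ii\mu}{2r},\qquad w=\omega c_1+tc_0,\qquad b=c_1+\frac{\delta-\bar\omega}t\,c_0 .
\]
Then $|1-s|<1$ for small $r$. Define $u\ne0$ by $(\epsilon+s\nabla^T\nabla)u=-(1-s^2)\nabla^Tb$, and define $z,\gamma,\xi$ by \eqref{eTB}. This is a mode with $\epsilon u+\nabla^T\xi=0$, and
\[
z+w=-\Theta c_1-s\,\frac{\delta-\bar\omega}t\,c_0,\qquad\Theta=\frac{s+\mu}{1+s\mu}.
\]
We have $\ip wb=\delta$, $w\cdot b=z\cdot\gamma=0$, and
\[
\ip z\gamma=-\bar\Theta(1+s\omega)-|s|^2(\delta-\omega)-\delta-s(|\omega|^2+t^2)-\bar s\,|\delta-\omega|^2t^{-2}.
\]
As $r\to0$, we have $r\Ima\ip z\gamma\to\frac14\mu^2(t^{-2}-1)$, locally uniformly in $t$. So there is $t=t(r)\to1$ for which $\ip z\gamma$ is real. With this choice,
\[
\ip z\gamma\to\tfrac14\mu^2-\mu-\delta\big(1+\tfrac12\mu^2\big),
\]
which is positive for small $\delta$. Lemma \ref{real} provides convex quadratic forms with $\gamma=\epsilon\nabla G(z)$ and $b=\epsilon\nabla H(w)$.
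\end{proof}

\section{The one-sweep iteration}\label{sec:GS}

\begin{thrm}\label{thmGS}
{\rm(i)} If $d\lambda<\Lambda_*$, then \eqref{GS} converges to a fixed point, for every grid, every fixed ordering of the pixels, every $J$ and every starting point.

{\rm(ii)} If $d\ge2$ and $d\lambda>\Lambda_*$, then on every sufficiently large cubic grid with the lexicographic ordering there is a convex quadratic form $J$ for which \eqref{GS} has an orbit with $u^k$ unbounded.
\end{thrm}

Let $y_0$ be a point where the maximum in \eqref{astar} is attained, and put
\[
D(y)=8-8y_0+y_0^2+14y-7y^2+y^3,\qquad\vartheta(y)=\frac{(y-y_0)^2}{D(y)} .
\]
The following facts are proved in the appendix.

\begin{lem}\label{elem}
We have $0.068<a_*<0.07$ and $0.08<y_0<0.1$. For $0\le y\le4$ we have $D(y)>7$ and
\begin{equation}\label{key}
y(1-y+3\vartheta)^2\le(4-y)\,a_*(1+y+\vartheta)\big[a_*(1+y+\vartheta)+2(y-\vartheta)\big],
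\end{equation}
with equality at $y=y_0$.
\end{lem}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thmGS}(i)]
We use the multiplier
\[
\kappa=(2-y_0)^2+(5-2y_0)(1-\zeta)+(1-\zeta^{-3}).
\]
Since $1-\zeta^{-3}=3s-3s^2+s^3$, the identities \eqref{ids} give
\[
g:=\Rea(\kappa s)=\tfrac12yD(y),\qquad\Rea(\kappa\bar s)=\tfrac12y(y-y_0)^2=g\vartheta .
\]

Take a mode with $|\zeta|=1$ and $0<y<4$. Multiply the last equation of \eqref{eGS} by $s$, use $s\xi=\nabla u-(1-s^2)z$, and pair with $u$. This gives
\[
(1-s^2)\ip{\nabla u}z=\mathcal E:=\epsilon s\|u\|^2+s^2\ip u{Nu}+\|\nabla u\|^2 .
\]
Since $b=(\nabla u-z)/s$, it follows that
\begin{equation}\label{exact}
\Rea\big(\kappa\ip zb\big)=-\frac{\Rea(W\mathcal E)}{y(1+2y)}-\frac{g\vartheta}y\|z\|^2,\qquad W=-\bar\kappa s(1-\bar s^2).
\end{equation}
Again by \eqref{ids},
\[
A:=\Rea W=g(y-\vartheta),\qquad B:=\Rea(Ws)=g(1+y+\vartheta),\qquad\Rea(Ws^2)=y(B-A).
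\]
Moreover $|W|^2=A^2+(yA-2B)^2/(y(4-y))$. Hence $\Xi=|Ws^2-2A|$ satisfies
\[
\tfrac14\Xi^2=A^2+\frac{y(B-2A)^2}{4-y}.
\]
Here $B-2A=g(1-y+3\vartheta)$, so \eqref{key} says that $\frac14\Xi^2\le(A+a_*B)^2$. It also implies $2A+a_*B\ge0$. As $B>0$, we conclude that
\begin{equation}\label{Xi}
\tfrac12\Xi\le A+a_*B,\qquad\text{with equality at }y=y_0 .
\end{equation}

Write each edge as $(j,l)$, with $j$ visited before $l$. Then $\ip u{Nu}=\sum_{(j,l)}\bar u_ju_l$, and
\begin{equation}\label{edges}
\Rea(W\mathcal E)=\epsilon B\|u\|^2+\sum_{(j,l)}\Big[A\big(|u_j|^2+|u_l|^2\big)+\Rea\big((Ws^2-2A)\bar u_ju_l\big)\Big].
\end{equation}
By \eqref{Xi}, each bracket is at least $-a_*B(|u_j|^2+|u_l|^2)$. Every pixel lies on at most $2d$ edges, so $\Rea(W\mathcal E)\ge(\epsilon-2da_*)B\|u\|^2$. Finally $B/(y(1+2y))\ge D/4>1$. Thus \eqref{exact} gives \eqref{FDI} with $c=\epsilon-2da_*>0$.
\end{proof}

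\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thmGS}(ii)]
Put $a=\epsilon/(2d)<a_*$. Take the point $s$ with $|1-s|=1$, $|s|^2=y_0$ and $\Ima s>0$. There $\vartheta=0$ and $\Rea(\kappa\bar s)=0$.

Choose $\theta$ with $(Ws^2-2A)e^{\ii\theta}=-\Xi$. We have $\Rea(Ws^2)=A=gy_0$. The relation $\Rea(Ws^2/s)=B$ gives $\Ima(Ws^2)\Ima s=gy_0(1+y_0/2)>0$. Therefore $\sin\theta>0$, and by \eqref{Xi} we have $\cos\theta=A/\Xi\in(0,\frac12)$. Since $|s|<0.32$, $2a<0.14$ and $\Rea s>0$, the number
\[
\Gamma=-\frac{2a+se^{\ii\theta}}{2-2\cos\theta}\qquad\text{satisfies}\qquad|\Gamma|<1,\quad\Ima\Gamma<0 .
\]

Fix $\varphi\in C_c^\infty((0,1)^d)\setminus\{0\}$. On the cube of side $n$ put
\[
\psi_j=\varphi(j/n)\,e^{\ii\theta(j_1+\dots+j_d)},\qquad u=\nabla^T\nabla\psi,\qquad\xi=-\nabla(\epsilon+sN)\psi .
\]
Define $z,b$ by $b+sz=\xi$ and $sb+z=\nabla u$. Away from the boundary $N$ commutes with $\nabla^T\nabla$, so for large $n$ this is a mode. As $n\to\infty$, up to errors of order $o(\|u\|)$ in norm,
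\[
Nu=de^{\ii\theta}u,\qquad\nabla^T\nabla u=d(2-2\cos\theta)u,\qquad\xi=\Gamma\nabla u .
\]
By \eqref{edges} and \eqref{Xi}, $\Rea(W\mathcal E)/\|u\|^2\to2d(a-a_*)B<0$. So \eqref{exact} gives $\Rea(\kappa\ip zb)\ge c\|u\|^2$ for large $n$, with $c>0$ independent of $n$. Next,
\[
\frac{|1-s^2|^2}{\|\nabla u\|^2}\Ima\ip zb\to\Ima\big[\overline{(1-s\Gamma)}(\Gamma-s)\big]=(1-y_0)\Ima\Gamma-(1-|\Gamma|^2)\Ima s<0 .
\]
Also $z\cdot b=o(\|u\|^2)$, because $e^{2\ii\theta}\ne1$.

Let $c_1,c_2$ be the unit circulations around two disjoint elementary squares of the grid, away from the supports of $z$ and $b$. For $h=t(c_1+\ii c_2)$ we have $\nabla^Th=0$ and $h\cdot h=0$. Replacing $(z,b)$ by $(z-sh,b+h)$ gives another mode. This replacement leaves $z\cdot b$ unchanged and adds $-\bar s\|h\|^2$ to $\ip zb$, so it does not change $\Rea(\kappa\ip zb)$ either. For a suitable $t>0$ the number $\ip zb$ becomes real. Since $\Rea\kappa>0$, it is then larger than $|z\cdot b|$, provided $n$ is large.

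Fix such an $n$. By continuity the construction still works when $s$ is moved slightly into the disc $|1-s|<1$ and $t$ is adjusted. Lemma \ref{real} now gives a convex quadratic form $J$ with $b=\epsilon\nabla J(z)$.
\end{proof}

\section{Non-convergence for the imaging models}\label{sec:models}

The regularisers constructed so far are quadratic. We now turn to the TV--$\mathrm L^p$ and TV models in dimension two. Pixels are indexed by row and column.

\subsection{Cycles for TV--$\mathrm L^p$ denoising}

\begin{thrm}\label{thmcycle}
There is $\lambda_0>0$ with the following property. For all $\lambda\ge\lambda_0$, $p\in(1,\infty)$ and $\alpha>0$, there exist $\beta>0$ and a $2\times4$ image $f$ such that the iteration \eqref{TB} for \eqref{P} has a periodic orbit along which $u^k$ is not constant.
\end{thrm}

Since $\alpha$ is arbitrary, this also applies to the rules $\lambda=10\alpha$ and $\lambda=1000\alpha$ used in \cite{BPPS}. We first tune a linear model, of the type considered in \cite{CHYY}, to a root of unity. We then pass to \eqref{P} by the classical Lyapunov--Schmidt argument for resonant periodic orbits.

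\begin{proof}
\emph{Step 1: a linear model.} Let $V_1$ be the range of $\nabla$, let $V_2$ be a space of edge fields, and let $V_3=\re\hat w$ with $\|\hat w\|=1$. Assume that $\hat w+z_0\in V_1$ for some $z_0\in V_2$. Let $P_i$ be the orthogonal projection onto $V_i$, and put $Q=I-P_1$.

In \eqref{TB}, replace the three minimisations, for $x=\nabla u$, $z$ and $w$, by the projections $P_1,P_2,P_3$. The eigenvalues $\zeta\ne0,1$ of this linear iteration are determined by
\[
sb=x-z-w,\qquad P_1(b+s(z+w))=0,\qquad P_2(b+sw)=0,\qquad\hat w\cdot b=0,
\]
with $x\in V_1$, $z\in V_2$ and $w=\omega\hat w$.

Put $\varpi=s^{-2}-1$, and let $T$ be the restriction of $P_2Q$ to $V_2$. The first two equations determine $x$ and give $b=-s(I+\varpi Q)(z+w)$. Since $Q\hat w=-Qz_0$, the third equation becomes $z+\varpi T(z-\omega z_0)=0$. Given this, the fourth becomes $\omega=-(\hat w+z_0)\cdot z$. All pivots in this elimination are invertible for $s\ne0$. So the eigenvalues $\zeta\ne0,1$ are, with multiplicity, the zeros of
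\begin{equation}\label{sec}
\det\big(I+(s^{-2}-1)T\mathcal M\big),\qquad\mathcal M=I+z_0(P_2\hat w+z_0)^T .
\end{equation}

\emph{Step 2: the geometry.} Let $\curl$ give the circulations of an edge field around the three squares of the $2\times4$ grid. Then $Q=\curl^TL_0^{-1}\curl$, where $L_0$ is the $3\times3$ tridiagonal matrix with diagonal entries $4$ and off-diagonal entries $-1$.

We call the pixels $(1,1)$, $(1,3)$ and $(1,4)$ \emph{active}. We choose unit edge fields $\nu_1,\nu_2,\nu_3$ carried by these pixels, in this order, and let $V_2$ be their span. It has the orthonormal basis
\[
\psi_1=\nu_1,\qquad\psi_2=(\nu_2+\nu_3)/\sqrt2,\qquad\psi_3=(\nu_2-\nu_3)/\sqrt2 .
\]
Start from the choice for which $-\sqrt2\,\nu_1$ and $\nu_2+\nu_3$ are the gradients of the indicator functions of $(1,1)$ and $(1,4)$. For $c=(c_1,c_2)$ with $c_1c_2\ne0$ and small $\delta>0$, rotate $\nu_1$ and $\nu_2$ by angles proportional to $c_1\delta$ and $c_2\delta$, so that
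\[
\curl\psi_1=\delta(c_1,0,0)+O(\delta^2),\quad\curl\psi_2=\delta(0,c_2,-c_2)+O(\delta^2),\quad\curl\psi_3=(0,0,\pm\sqrt2)+O(\delta).
\]
If $C$ is the matrix with these columns, then $T^{-1}=C^{-1}L_0C^{-T}$. So $\delta^2T^{-1}$ extends smoothly to $\delta=0$, with the value $R(c)\oplus0$, where
\[
R(c)=\begin{pmatrix}4/c_1^2&-1/(c_1c_2)\\-1/(c_1c_2)&4/c_2^2\end{pmatrix}.
\]

For $r>0$ put $z^*=\sqrt3\,r(\psi_1+\psi_2)$ and $w^*=\nu_1+\nu_2+\nu_3+w'$. Here $w'$ equals $\delta^2$ on the two edges of the pixel $(1,2)$, and its values on the three edges of the bottom row are chosen so that $\curl(z^*+w^*)=0$. These three values are of exact order $\delta$. Hence $z^*+w^*=\nabla u_0$ for some $u_0$. Moreover $|w^*_j|=1$ at the active pixels, and $0<|w^*_j|<1$ at all other pixels that carry an edge.

Take $\hat w=w^*/\|w^*\|$ and $z_0=z^*/\|w^*\|$. At $\delta=0$ we get $\mathcal M=\mathcal M_0\oplus1$, where
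\[
\mathcal M_0=I+r\binom11\Big[\frac1{\sqrt3}\binom1{\sqrt2}+r\binom11\Big]^T .
\]
This matrix is not symmetric. Let $(m_{ij})$ be its symmetric part. The ratio $m_{12}/\sqrt{m_{11}m_{22}}$ tends to $0$ as $r\to0$ and to $1$ as $r\to\infty$. We fix $r$ so that it equals $\frac14$. Then every positive multiple of $(m_{ij})$ is of the form $R(c)$, and for such $c$ the matrix $\mathcal M_0^{-1}R(c)$ has non-real eigenvalues.

\emph{Step 3: tuning.} The determinant of $\mathcal M_0^{-1}R(c)$ is a positive multiple of $(c_1c_2)^{-2}$. Consider the curve $c_1c_2=\text{const}<0$ on which it equals $1$. On this curve the trace is a strictly convex function of $\log|c_1/c_2|$ that tends to $\infty$ at both ends. By Step 2 it takes a value below $2$. So there is a point $c^0$ at which trace and determinant equal $(2,1)$ and form local coordinates in the $c$-plane.

Let $\delta=2\pi/q$ with $q$ a large integer, and let $s_0=1-e^{-\ii\delta}$. The number $\tau_0=\delta^2(1-s_0^{-2})$ is not real and tends to $1$ as $q\to\infty$. Near $(c^0,0)$ the smooth real matrix $\delta^2(T\mathcal M)^{-1}$ has one eigenvalue near $0$ and two near $1$. The sum and the product of the latter two are still local coordinates in the $c$-plane. So for large $q$ there is a point $c^1$ near $c^0$ at which these two eigenvalues are $\tau_0$ and $\bar\tau_0$. We fix $q$.

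By \eqref{sec}, the linear iteration has a simple eigenvalue $\zeta(c)$ with $\zeta(c^1)=e^{\ii\delta}$, and $c\mapsto\zeta(c)$ is a local diffeomorphism. At $c^1$ the only eigenvalues on the unit circle are $e^{\pm\ii\delta}$ and possibly $1$. Indeed, the roots $s=-s_0,-\bar s_0$ of \eqref{sec} give $|\zeta|<1$. The third eigenvalue $t_3$ of $T\mathcal M$ is real, and $t_3\le1+o(1)$ because $0\le T\le I$. It could give $|\zeta|=1$ only if $s^{-2}=\frac14$, that is, $t_3=\frac43$.

Fix a small closed disc $\mathcal D$ about $c^1$ on which $\zeta(c)$ is simple and injective. We take it so small that no $q$-th root of unity, other than $1$, is among the eigenvalues different from $\zeta(c),\overline{\zeta(c)}$.

\emph{Step 4: the data.} For $c\in\mathcal D$ and $\tau>0$ put
\[
\phi_j=\alpha|w_j^*|^{p-2}w_j^*,\qquad\beta=\alpha\|w^*\|_p^{p-1},\qquad f=\tau u_0+\nabla^T\phi .
\]
Then $\phi$ is a subgradient of $\alpha\|\cdot\|_1$ at $\tau z^*$ and the gradient of $\beta\|\cdot\|_p$ at $\tau w^*$. So $(\tau u_0,\tau z^*,\tau w^*,\epsilon\phi)$ is a fixed point of \eqref{TB}.

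The iteration map is smooth near this point, because $|\phi_j|<\alpha$ at the inactive pixels and $w^*$ vanishes at no pixel. As $\tau\to0$, the derivative of the $z$-step tends to $P_2$. The derivative of the $w$-step tends to $P_3$, since the Hessian of $\|\cdot\|_p$ at $w^*$ has kernel $\re w^*$. The $u$-step acts on $\nabla u$ through $\lambda\nabla(I+\lambda\nabla^T\nabla)^{-1}\nabla^T$, which tends to $P_1$ as $\lambda\to\infty$.

Thus, for $\lambda\ge\lambda_0$ and then $\tau$ small, the Jacobian $A_c$ of the iteration in the variables $(z,w,b)$ has a simple eigenvalue $\tilde\zeta(c)$, continuous on $\mathcal D$, which winds once around $e^{\ii\delta}$ along $\partial\mathcal D$. Apart from $\tilde\zeta(c)$ and its conjugate, no eigenvalue is a $q$-th root of unity different from $1$.

The number $1$ is not an eigenvalue either. An eigenvector would satisfy $\epsilon u+\nabla^Tb=0$, $\nabla u=z+w$, $\ip zb\ge0$ and $\ip wb\ge0$. Hence $u=0$ and $\ip wb=0$, which forces $w\in\re w^*$ and $b=0$. As $w=-z$ vanishes at the inactive pixels, also $w=z=0$.

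\emph{Step 5: the periodic orbit.} In deviations from the fixed point, the iteration reads $X^{k+1}=A_cX^k+O(|X^k|^2)$. Let $v_c$ be an eigenvector for $\tilde\zeta(c)$, depending continuously on $c$. Consider the operator $X\mapsto(X^{k+1}-A_cX^k)_k$ on real $q$-periodic sequences. On the plane of sequences $\Rea(te^{\ii k\delta}v_c)$, $t\in\mathbb C$, it multiplies $t$ by $e^{\ii\delta}-\tilde\zeta(c)$. By the discrete Fourier transform, it is invertible on an invariant complement of this plane.

For small $t>0$, the contraction principle solves the complementary equation, with a correction of size $O(t^2)$ that is continuous in $c$. The remaining equation is $e^{\ii\delta}-\tilde\zeta(c)+O(t)=0$. By the winding property it has a solution $c\in\mathcal D$. This gives a non-constant periodic orbit.

If $u^k$ were constant along this orbit, then $(z,w,b)$ would follow the two-block ADMM for the constraint $z+w=\nabla u$. That iteration converges \cite{EB}, a contradiction.
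\end{proof}

\subsection{Failure of the one-sweep iteration for TV denoising}
Here the ordering is lexicographic. Anisotropic TV corresponds to $J(z)=\alpha\sum_e|z_e|$, summed over the edges, and isotropic TV to $J(z)=\alpha\|z\|_1$.

\begin{thrm}\label{thmTV}
There are $n$ and $\lambda_0$ such that the following holds on the $3\times n$ grid, for every $\alpha>0$.

{\rm(i)} For anisotropic TV there is a nonempty open set $\mathcal U$ of images with this property: for every transcendental $\lambda\ge\lambda_0$ and almost every $f\in\mathcal U$, the sequence $u^k$ generated by \eqref{GS} from $u^0=f$, $z^0=b^0=0$ does not converge.

{\rm(ii)} For isotropic TV and every $\lambda\ge\lambda_0$ there is an image for which \eqref{GS} has an unstable fixed point.
\end{thrm}

Let $\Omega_1=\{(2,j):j\ge2\}$. Its complement is a U-shaped path of pixels. Let $E_1$ be the set of edges joining $\Omega_1$ to its complement, and $E_0$ the set of the remaining edges, which form two paths. Let $\nabla_0,\nabla_1$ be the corresponding parts of $\nabla$, and put
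\[
L=\nabla_0^T\nabla_0,\qquad M=N+\nabla_1^T\nabla_1 .
\]

Suppose that in the error equations \eqref{eGS} we have $z=0$ on $E_0$ and $b=0$ on $E_1$ for all large $k$. With $h=\nabla_0^Tb$ they then reduce to
\begin{equation}\label{lin}
\epsilon u+MSu+h=0,\qquad Sh=Lu .
\end{equation}
Every root $s\ne0$ of $\det(\epsilon s+s^2M+L)$ gives a mode of this linear system.

\begin{lem}\label{flutter}
For some $n$, the polynomial $\det(s^2M+L)$ is not identically zero and has a root $s_0$ with $|1-s_0|<1$.
\end{lem}

\begin{proof}
Let $U_j\in\mathbb C^3$ be the $j$-th column of $u$. In the columns $3\le j\le n$, the equation $(s^2M+L)u=0$ reads
\[
2U_j-U_{j+1}-U_{j-1}+s^2\big(U_{j+1}+(M_0-I)U_j\big)=0,\qquad U_n-U_{n-1}+s^2(M_0-I)U_n=0,
\]
where the first equation holds for $j<n$ and
\[
M_0=\begin{pmatrix}2&0&0\\-1&3&0\\0&-1&2\end{pmatrix}.
\]
The first equation also holds in rows $1$ and $3$ of column $2$. Hence $U_n$ determines all values of $u$ except $u_{2,1}$.

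Put $s=\varsigma/n$. The recursion is a consistent Euler scheme for
\[
U''=\varsigma^2M_0U\ \text{ on }[0,1],\qquad U'(0)=0,\qquad U(0)=U_n ,
\]
where $0$ corresponds to the right end of the grid. So the values and the difference quotients converge as $n\to\infty$, locally uniformly in $\varsigma$.

Four equations remain, for the four unknowns $U_n$ and $u_{2,1}$. We take those at $(1,1)$ and at $(3,1)$, $n$ times the one at $(2,2)$, and $n$ times the sum of the three in column $1$. Writing $U=(U^1,U^2,U^3)$, their limits are
\[
u_{2,1}=U^1(1)=U^3(1),\qquad(U^2)'(1)=0,\qquad(U^1+U^3)'(1)=0 .
\]

With $C_m(x)=\cosh(\varsigma\sqrt m\,x)$, a basis of the solutions of the differential equation with $U'(0)=0$ is
\[
(0,1,-1)\,C_3,\qquad(0,0,1)\,C_2,\qquad(1,1,0)\,C_2-(0,0,1)\,\partial_mC_m|_{m=2}.
\]
Put $t=\sqrt2\,\varsigma$ and $\rho=\sqrt{3/2}$. The determinant of the limiting conditions is a nonzero constant times $\varsigma^2\Delta(t)$, where
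\[
\Delta(t)=2\sinh^2t\,\cosh\rho t-\tfrac{\sqrt6}4\,\sinh\rho t\,\big(11\sinh t\cosh t-t\big).
\]
Let $c=\frac{11}4-\frac2{\sqrt6}>0$ and $t_m=\ii\pi m+\frac12\log(\ii\pi m/c)$. Then $\Rea t_m\to\infty$ and $ce^{2t_m}=\ii\pi m$. Consequently
\[
\frac{8\,e^{-\rho(t_m+\tau)}}{\sqrt6\,\ii\pi m}\,\Delta(t_m+\tau)\to1-e^{2\tau}\qquad(m\to\infty),
\]
locally uniformly in $\tau$. By Hurwitz's theorem, $\Delta$ has a zero with positive real part. By the same theorem, the discrete determinants have zeros $\varsigma_n\to\varsigma_*$ with $\Rea\varsigma_*>0$, and they do not vanish identically. For large $n$ we have $|1-\varsigma_n/n|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTV}]
Fix $n$ as in Lemma \ref{flutter}. For small $\epsilon$ there is a root $s$ of $\det(\epsilon s+s^2M+L)$ with $|1-s|<1$, and $s\to s_0$ as $\epsilon\to0$.

(ii) Let $\phi=\alpha\nabla\mathbf 1_{\Omega_1}$ and $f=\tau\mathbf 1_{\Omega_1}+\nabla^T\phi$. No pixel carries two edges of $E_1$. Hence $(\tau\mathbf 1_{\Omega_1},\tau\nabla\mathbf 1_{\Omega_1},\epsilon\phi)$ is a fixed point, and the iteration is smooth near it. As $\tau\to0$, the derivative of the $z$-step tends to the restriction to $E_1$, which leads to \eqref{lin}. So for small $\tau$ the Jacobian has an eigenvalue outside the unit circle, and the fixed point is unstable.

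(i) Let $\mathcal U$ consist of the images $f=u^*+\nabla^T\phi$ such that:
\begin{itemize}
\item $u^*$ is constant on $\Omega_1$ and on its complement, and is larger on $\Omega_1$;
\item $\phi=\alpha\nabla\mathbf 1_{\Omega_1}$ on $E_1$, and $|\phi|<\alpha$ on $E_0$.
\end{itemize}
Since $E_0$ is a spanning forest with two components, $\mathcal U$ is open. For the same reason $(u^*,\nabla u^*,\epsilon\phi)$ is the only fixed point, and it depends affinely on $f\in\mathcal U$. The derivatives of $u^*$ and of $\epsilon\nabla_0^T\phi$ with respect to $f$ are $\Pi$ and $\epsilon(I-\Pi)$, where $\Pi$ is the orthogonal projection onto $\ker L$.

\emph{A necessary condition for convergence.} Suppose that $u^k$ converges. On each edge, $b^{k+1}$ is the projection of $b^k+\nabla u^{k+1}$ onto $[-\epsilon\alpha,\epsilon\alpha]$. Hence $b^k$ is bounded and $Sb\to0$. So $z^k$ converges, and every cluster point of the iterates is the fixed point. The whole sequence therefore converges to it. By the strict inequalities defining $\mathcal U$, the errors satisfy \eqref{lin} from some step $m$ on.

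Fix $\chi\ne0$ with $\chi^T(\epsilon s+s^2M+L)=0$, and put $\ell^k=\chi^T(h^k-sMu^k)$, where $h^k$ and $u^k$ are the errors. From \eqref{lin} we get $S\ell=s\ell$, that is, $\ell^{k+1}=\zeta\ell^k$ with $|\zeta|>1$. So convergence requires $\ell^m=0$.

The $z$-step is piecewise affine. Fix $m$, and fix which affine piece is used in each of the first $m$ steps. There are countably many such histories. For each of them $\ell^m$ is an affine function of $f$, with linear part $-\chi^TZ$, where
\[
Z=\epsilon(I-\Pi)-B_m(\lambda)+sM\big(A_m(\lambda)-\Pi\big).
\]
Here $A_m$ and $B_m$ are the derivatives of the iterates $u^m$ and $\nabla_0^Tb^m$ with respect to $f$. Their entries are rational functions of $\lambda$ with rational coefficients, and they are finite at $\lambda=0$. It remains to show that $\chi^TZ\ne0$ when $\epsilon$ is small and transcendental.

\emph{The linear part does not vanish.} Suppose that $\chi^TZ=0$. Then
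\begin{equation}\label{rank}
\text{the block row }\ \big(\,\epsilon s+s^2M+L\ \big|\ Z\,\big)\ \text{ has a nonzero left null vector.}
\end{equation}
This is a rank condition, so it is preserved by every embedding of the field $\mathbb Q(\epsilon,s)$ into $\mathbb C$.

The polynomial $\det(X+YM+L)$ is monic in $X$, and its total degree equals its degree in $X$. Its irreducible factors over $\mathbb Q$ can be chosen with the same two properties. Let $\mathcal F$ be such a factor vanishing at $(X_0,Y_0)=(\epsilon s,s^2)$. The number $Y_0$ is transcendental, since otherwise $X_0$ and $\epsilon$ would be algebraic.

We claim that $\mathcal F(X,0)$ has a nonzero root. If not, all roots of $\mathcal F(\cdot,Y)$ tend to $0$ with $Y$. They are eigenvalues of $-(L+YM)$ and $L$ is symmetric, so they are $O(|Y|)$. In view of its total degree, $\mathcal F$ is then homogeneous. This puts $\epsilon/s=X_0/Y_0$ in a fixed finite set. That is impossible for small $\epsilon$, because $\epsilon/s$ is nonzero and tends to $0$.

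Let $X_*\ne0$ be a root of $\mathcal F(X,0)$. Choose transcendental numbers $Y'\to0$ and roots $X'\to X_*$ of $\mathcal F(\cdot,Y')$. The embedding $(X_0,Y_0)\mapsto(X',Y')$ extends to $\mathbb Q(\epsilon,s)$. So \eqref{rank} holds at points $(\epsilon',s')$ with $\epsilon's'\to X_*$, $s'\to0$ and $\epsilon'\to\infty$. Divide the second block by $\epsilon'$ and pass to the limit. We obtain $\chi_*\ne0$ with
\[
\chi_*^T(X_*+L)=0,\qquad\chi_*^T(I-\Pi)=0 .
\]
The second relation gives $\chi_*^TL=0$, and then the first gives $\chi_*=0$. This contradiction finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined how large the penalty may be in the two usual inexact versions of the split Bregman method, if convergence is to hold for every convex regulariser. The thresholds are $d\lambda=\Lambda_*$ for one Gauss--Seidel sweep and $\lambda\|K\|^2=4\sigma$ for three blocks. In particular, the algorithm of \cite{GO} converges with its recommended parameter in dimensions up to three, and the algorithm of \cite{BPPS} converges for $\lambda\le1/d$. Neither converges unconditionally on the model for which it was designed.

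Some questions remain. We have not treated the two borderline values of $\lambda$. The sharpness statements concern the class of all convex regularisers; for TV and for TV--$\mathrm L^p$ we show that the thresholds are finite but do not compute them. For isotropic TV we prove instability of \eqref{GS}, not the existence of a non-convergent orbit. Finally, we solve the $w$-step of \eqref{TB} exactly, whereas in \cite{BPPS} it is computed by an inner fixed point iteration.

\appendix
\section{Proof of Lemma \ref{elem}}

By \eqref{astar}, $a_*$ is the least $a>0$ for which the cubic
\begin{align*}
P_a(y)&=(4-y)\big(y+a(1+y)\big)^2-y(1+2y)\\
&=-(1+a)^2y^3+(2+6a+2a^2)y^2+(7a^2+8a-1)y+4a^2
\end{align*}
is nonnegative on $[0,1]$. One has $P_{0.068}(0.09)<0$. On the other hand,
\[
P_{0.07}(y)=-1.1449y^3+2.4298y^2-0.4057y+0.0196
\]
is positive on $[0,1]$. Indeed, for $y\le\frac14$ it is at least $2.14y^2-0.4057y+0.0196$, which has negative discriminant. For $\frac14\le y\le1$ the concave quadratic $-1.1449y^2+2.4298y-0.4057$ is positive at both endpoints. Thus $0.068<a_*<0.07$.

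Write $a=a_*$. Since $P_a(0)>0$ and $P_a(1)>0$, we have
\[
P_a(y)=(1+a)^2(y-y_0)^2(y_1-y)\qquad\text{with }0<y_0<1<y_1 .
\]
Vieta's formulae give
\[
2y_0+y_1=2+\frac{2a}{(1+a)^2}\in(2.11,2.13),\qquad y_0^2y_1=\frac{4a^2}{(1+a)^2}\in(0.016,0.018).
\]
From these we get in turn $y_0<0.135$, $y_1>1.84$, $y_0<0.1$, $y_1>1.9$ and $y_0>0.08$. Hence $D>7$ on $[0,1]$. On $[1,4]$ we have $y^3-7y^2+14y>5.8$, so $D>13$ there.

\emph{The range $0\le y\le1$.} Here $\vartheta\le\frac17$. For $\vartheta=0$, the right-hand side of \eqref{key} minus its left-hand side equals $P_a(y)$. This gives equality at $y_0$. Moreover $P_a(y)\ge0.9(y-y_0)^2\ge6\vartheta$. The terms containing $\vartheta$ lower the difference by at most
\[
2a(4-y)\vartheta(1+\vartheta)+y\vartheta\big(6(1-y)+9\vartheta\big)\le(0.64+1.5+1.29)\,\vartheta\le4\vartheta .
\]
So \eqref{key} holds.

\emph{The range $1\le y\le4$.} We have $D-(y-y_0)^2=(4-y)\big(2-2y_0+y(4-y)\big)\ge0$, so $\vartheta\le1$. Also $\vartheta\le y^2/13\le y/2$. Hence
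\[
(1+y+\vartheta)(y-\vartheta)=y^2+y-\vartheta-\vartheta^2\ge y^2,
\]
and the right-hand side of \eqref{key} is at least $2a(4-y)y^2$. Furthermore,
\[
y-1-3\vartheta=\frac{(4-y)V}D,\qquad V=-y^3+4y^2-2y-(2-2y_0+y_0^2).
\]
It therefore suffices to show that $(4-y)V^2/y\le2aD^2$, and we know that $2aD^2>0.136\cdot169>22$. On $[1,3.4]$ we have $|V|\le2.7$, so $(4-y)V^2/y\le3\cdot2.7^2<22$. On $[3.4,4]$ we have $|V|\le10$, so $(4-y)V^2/y\le60/3.4<22$. \qed

\end{document}
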